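\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\maj}{\mathrm{maj}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\nec}{\mathrm{ne}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\qb}[2]{\genfrac[]{0pt}{}{#1}{#2}}

\title{Major Index for 01-Fillings of Arbitrary Polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
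\maketitle

\begin{abstract}
Chen, Poznanovi\'c, Yan and Yang defined a major index on 01-fillings of moon polyominoes with at most one 1 per row, and proved that it is equidistributed with the number of north-east chains when the row and column sums are fixed. Their statistic extends by inclusion--exclusion to every finite set of cells. We determine exactly the shapes for which the equidistribution holds. The criterion is a condition on pairs of maximal rectangles. It is met by all intersection-free shapes, convex or not, and by many others. On these shapes we construct a Foata-type bijection, and on every other shape we find a counterexample with at most five 1's. We also extend the formula for the generating function, and show that the inversion number is the only statistic on words whose extension is equidistributed with north-east chains on all polyominoes.
\end{abstract}

\section{Introduction}

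For a word $w=w_1\cdots w_n$ of integers, the \emph{inversion number} and the \emph{major index} are
\[
\inv(w)=\#\{(i,j): i<j,\ w_i>w_j\},\qquad \maj(w)=\sum_{i:\,w_i>w_{i+1}} i .
\]
Let $W$ be the set of rearrangements of a word whose distinct letters occur $n_1,\dots,n_m$ times. MacMahon~\cite{Mac} proved that
\begin{equation}\label{eq:mac}
\sum_{w\in W}q^{\maj(w)}=\sum_{w\in W}q^{\inv(w)}=\qb{n_1+\cdots+n_m}{n_1,\dots,n_m}_q ,
\end{equation}
and Foata~\cite{Foata} explained the first equality by a bijection.

A word can be drawn as a 01-filling of a rectangle, and its inversions then become north-east chains. On Ferrers diagrams these chains encode the crossings of matchings and set partitions, for which Chen, Gessel, Yan and Yang~\cite{CGYY} found a major index. Kasraoui~\cite{Kas} computed the distribution of the number $\nec$ of north-east chains on moon polyominoes, that is, on convex shapes in which any two rows are comparable. Chen, Poznanovi\'c, Yan and Yang~\cite{CPYY} then defined $\maj$ on a moon polyomino as an alternating sum over its maximal rectangles. Their main theorem is a product formula for its distribution, which shows that $\maj$ and $\nec$ are equidistributed over the fillings with given column sums and given row sums at most one.

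Later work concerns the symmetry between north-east and south-east chains. It was refined in~\cite{CWYZ}, and Phillipson, Yan and Yeh~\cite{PYY} extended it to layer polyominoes, for a weaker notion of chain. Jel\'inek and Karpilovskij~\cite{JK} treated chain-avoiding fillings of those skew shapes that avoid the \emph{dented shape}, a $3\times3$ square without two opposite corners. As far as we know, moon polyominoes have remained the largest class of shapes with a major index known to be equidistributed with $\nec$.

In this paper we find all the shapes on which the equidistribution holds. Two maximal rectangles with a common cell either cross, as they do in a moon polyomino, or overlap at a corner. Our main result, Theorem~\ref{thm:main}, states that $\maj$ and $\nec$ are equidistributed for all row and column sums if and only if the only overlaps are of three explicitly described thin kinds. In particular, the convexity hypothesis in the equidistribution theorem of~\cite{CPYY} can be dropped altogether. Dented shapes, which play a similar role in~\cite{JK}, are the source of all the counterexamples. As in~\cite{CPYY}, each row of a filling contains at most one 1 throughout.

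In Section~\ref{S:def} we extend the major index to arbitrary polyominoes and interpret it as a count of descents. Section~\ref{S:special} treats moon polyominoes and four small shapes on which the equidistribution fails. In Section~\ref{S:main} we state the main theorem and prove that its condition is necessary. Sufficiency is proved in Section~\ref{S:foata} by a bijection, which applies a variant of Foata's transformation to the maximal rectangles in a suitable order. Section~\ref{S:gf} extends the product formula of~\cite{CPYY} to polyominoes without overlaps. Finally, one may ask whether another statistic on words would work on every shape. In Section~\ref{S:other} we prove that only $\inv$ itself does.

\section{Definition of major index for fillings of arbitrary polyominoes}\label{S:def}

By a \emph{polyomino} we mean any finite set $\PP\subset\mathbb Z^2$ of cells. It need not be convex or connected. The cell $(x,y)$ lies in row $x$ and column $y$. \emph{Rows are numbered from bottom to top, and columns from right to left.} We write $[a,b]$ for an interval of integers. A \emph{rectangle} is a product $X\times Y$ of nonempty intervals, and has height $|X|$ and width $|Y|$. A rectangle in $\PP$ is \emph{maximal} if it lies in no larger rectangle in $\PP$.

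A \emph{filling} $M$ of $\PP$ puts 0 or 1 in each cell, with at most one 1 in each row. Following~\cite{CPYY}, we let $\F(\PP,\s;A)$ be the set of fillings whose sequence of column sums is $\s$ and whose set of empty rows is $A$. Two 1-cells $(x,y)$ and $(x',y')$ with $x<x'$ are \emph{visible} if the smallest rectangle containing them lies in $\PP$. They form a \emph{north-east (NE) chain} if, in addition, $y>y'$. We write $\nec(M)$ for the number of NE chains.

For a rectangle $R\subseteq\PP$, let $M[R]$ be the word obtained by listing the columns of the 1-cells of $R$ from bottom to top. We take $M[\emptyset]$ to be the empty word. A \emph{word statistic} is an integer-valued function on words over $\mathbb Z$ that vanishes on the empty word.

\begin{definition}\label{def:ext}
Let $f$ be a word statistic, and let $R_1,\dots,R_r$ be the maximal rectangles of $\PP$. For a filling $M$ of $\PP$, put
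\[
f(M)=\sum_{\emptyset\ne I\subseteq[1,r]}(-1)^{|I|-1}f\Big(M\Big[\bigcap_{i\in I}R_i\Big]\Big).
\]
The case $f=\maj$ is the \emph{major index} of $M$.
\end{definition}

A second form of the definition is more convenient in proofs. For fixed $M$, define numbers $\mu_f(Q)$, indexed by the rectangles $Q\subseteq\PP$, recursively by
\begin{equation}\label{eq:mu}
f(M[R])=\sum_{Q\subseteq R}\mu_f(Q)\qquad\text{for every rectangle }R\subseteq\PP .
\end{equation}
Note that $\mu_f(Q)=0$ whenever $f$ vanishes on the words of all rectangles contained in $Q$. Substitute~\eqref{eq:mu} in Definition~\ref{def:ext}. Each $Q$ lies in at least one $R_i$, so it receives total coefficient~1, and
\begin{equation}\label{eq:sum}
f(M)=\sum_{Q\subseteq\PP}\mu_f(Q).
\end{equation}
Thus Definition~\ref{def:ext} is the only extension of $f$ that is a sum, over the rectangles in the shape, of terms depending only on the filled rectangle.

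Let $C$ and $C'$ be visible 1-cells in rows $x<x'$, and let $W(C,C')$ be the widest rectangle in $\PP$ that has row set $[x,x']$ and contains both. We call $(C,C')$ a \emph{descent pair} if the word of $W(C,C')$ ends with a descent, that is, if its two highest 1-cells form an NE chain.

\begin{proposition}\label{prop:pairs}
For every filling $M$, we have $\inv(M)=\nec(M)$, and $\maj(M)$ is the number of descent pairs of $M$. In particular, $\maj(M)\ge0$.
\end{proposition}

\begin{proof}
By~\eqref{eq:mu}, $\mu_{\inv}(Q)$ is 1 if $Q$ is the smallest rectangle containing some NE chain, and 0 otherwise. This gives the first claim.

Let $C,C'$ be visible 1-cells in rows $x<x'$. For an interval $Y$ with $C,C'\in[x,x']\times Y\subseteq\PP$, let $g_{C,C'}(Y)$ be 1 if the word of $[x,x']\times Y$ ends with a descent, and 0 otherwise. Since $\maj(w)=\#\{(i,j):i<j,\ w_{j-1}>w_j\}$, every rectangle $X\times Y\subseteq\PP$ satisfies
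\[
\maj(M[X\times Y])=\sum_{C,C'\in X\times Y}g_{C,C'}(Y).
\]
Define $\nu_{C,C'}$ recursively by $g_{C,C'}(Y)=\sum_{Y'}\nu_{C,C'}(Y')$, where $Y'$ runs over the subintervals of $Y$ containing the columns of $C$ and $C'$. Comparison with~\eqref{eq:mu} shows that $\mu_{\maj}(X\times Y)=\nu_{C,C'}(Y)$ if $X\times Y$ has 1-cells $C\neq C'$ in its bottom and top rows, and that $\mu_{\maj}$ vanishes on all other rectangles. The terms of~\eqref{eq:sum} belonging to $(C,C')$ therefore add up to the value of $g_{C,C'}$ at the column set of $W(C,C')$.
\end{proof}

When a filling has no empty rows, we specify it by listing the columns of its 1-cells from bottom to top.

\begin{example}\label{ex:four}
Let $\PP=([1,3]\times[1,3])\cup([2,4]\times[2,4])$, a $4\times4$ square without two opposite corners, and let $M=1243$. The descent pairs lie in rows $2,4$ and in rows $3,4$. Hence $\maj(M)=2$, while $\nec(M)=1$.
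\end{example}

We now describe how two maximal rectangles can meet.

\begin{lemma}\label{lem:meet}
Let $R=X\times Y$ and $R'=X'\times Y'$ be distinct maximal rectangles with a common cell. Then one of the following holds.
\begin{enumerate}
\item[(a)] After interchanging $R$ and $R'$ if necessary, $X\subsetneq X'$ and $Y\supsetneq Y'$.
\item[(b)] Neither of $X,X'$ contains the other, and neither of $Y,Y'$ contains the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $(X\cap X')\times(Y\cup Y')$ and $(X\cup X')\times(Y\cap Y')$ are rectangles in $\PP$. If $X\subseteq X'$, the first contains $R$, so $Y'\subseteq Y$. If $Y'\subseteq Y$, the second contains $R'$, so $X\subseteq X'$. These inclusions are strict because neither of $R,R'$ contains the other.
\end{proof}

In case (a) we say that $R$ and $R'$ \emph{cross}, and in case (b) that they \emph{overlap}. An overlap consists of a \emph{lower} rectangle $X\times Y$ and an \emph{upper} rectangle $X'\times Y'$, where $\max X<\max X'$. Its \emph{type} is NE if the upper rectangle sticks out to the right ($\min Y'<\min Y$), and NW if it sticks out to the left. Its \emph{size} is
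\[
(h,k)=\big(|X\cap X'|,\ |X'\setminus X|\big).
\]
The upper rectangle thus has height $h+k$. Put $a=\min X'-1$ and $a'=\max X+1$. The upper rectangle cannot be extended to row $a$, and the lower one cannot be extended to row $a'$. So there are columns $u$ and $v$ with
\begin{equation}\label{eq:dents}
u\in Y\setminus Y',\qquad v\in Y'\setminus Y,\qquad (a,v)\notin\PP,\qquad (a',u)\notin\PP .
\end{equation}
A polyomino is \emph{overlap-free} if no two of its maximal rectangles overlap.

\section{$\maj(M)$ for special shapes $\PP$}\label{S:special}

\subsection{When $\PP$ is a moon polyomino}\label{S:moon}

Regard each row of $\PP$ as a set of columns. The polyomino is \emph{intersection-free} if any two rows are nested, and \emph{convex} if all its rows and columns are intervals. A \emph{moon polyomino} has both properties.

In a moon polyomino, the column set of a maximal rectangle is its shortest row, and its row set consists of all rows containing that one. So the maximal rectangles $R_i=X_i\times Y_i$ can be numbered with $X_1\subsetneq\cdots\subsetneq X_r$ and $Y_1\supsetneq\cdots\supsetneq Y_r$. For any rectangle $Q\subseteq\PP$, the indices $i$ with $Q\subseteq R_i$ then form a nonempty interval. By~\eqref{eq:mu} and~\eqref{eq:sum},
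\[
\maj(M)=\sum_{i=1}^{r}\maj(M[R_i])-\sum_{i=1}^{r-1}\maj(M[R_i\cap R_{i+1}]).
\]
This is the major index of~\cite[Definition 2.2]{CPYY}. As shown there, it includes the major indices of words, matchings and set partitions.

\subsection{When $\PP$ is a union of two rectangles}

For $h,k\ge1$ and $n=1+h+k$, let
\begin{align*}
\DD^{\NE}_{h,k}&=([1,h+1]\times[2,3])\cup([2,n]\times[1,2]),\\
\DD^{\NW}_{h,k}&=([1,h+1]\times[1,2])\cup([2,n]\times[2,3]).
\end{align*}
In each case call the two displayed rectangles $L$ and $U$. They form the only overlap in the shape, and it has the indicated type and size $(h,k)$. Put $Z=[2,h+1]\times[1,3]$. For $f=\maj$ and $f=\inv$ we have
\begin{equation}\label{eq:two}
f(M)=f(M[L])+f(M[U])+f(M[Z])-f(M[L\cap Z])-f(M[U\cap Z]).
\end{equation}
Indeed, $\mu_f$ vanishes on rectangles of width one, and the right side counts every other rectangle in the shape once.

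\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.42]
\begin{scope}
\draw (0,0) grid (2,2); \draw (1,1) grid (3,4);
\node at (1.5,-1) {$\DD^{\NE}_{1,2}$};
\end{scope}
\begin{scope}[xshift=6cm]
\draw (0,0) grid (2,3); \draw (1,1) grid (3,4);
\node at (1.5,-1) {$\DD^{\NE}_{2,1}$};
\end{scope}
\begin{scope}[xshift=12cm]
\draw (1,0) grid (3,3); \draw (0,1) grid (2,5);
\node at (1.5,-1) {$\DD^{\NW}_{2,2}$};
\end{scope}
\begin{scope}[xshift=18cm]
\draw (1,0) grid (3,4); \draw (0,1) grid (2,5);
\node at (1.5,-1) {$\DD^{\NW}_{3,1}$};
\end{scope}
\end{tikzpicture}
\caption{The four minimal obstructions. Column 1 is the rightmost column.}\label{fig:four}
\end{figure}

Table~\ref{tab} lists all the fillings of the four shapes in Figure~\ref{fig:four} with no empty rows and with the given column sums $\s=(s_1,s_2,s_3)$. The values come from~\eqref{eq:two}. In each case the two distributions differ.

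\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|l|c}
shape & $\s$ & fillings, with $(\maj,\nec)$ & $\sum(q^{\maj}-q^{\nec})$\\ \hline
$\DD^{\NE}_{1,2}$ & $(2,1,1)$ & 2311 (0,0), \ 3112 (0,0), \ 3121 (2,1), \ 3211 (2,3) & $-q(1-q)^2$\\ \hline
$\DD^{\NE}_{2,1}$ & $(1,2,1)$ & 2132 (0,0), \ 2231 (1,1), \ 2312 (1,1), \ 2321 (3,2), & $-q^2(1-q)^2$\\
 & & 3122 (1,1), \ 3212 (2,2), \ 3221 (3,4) & \\ \hline
$\DD^{\NW}_{2,2}$ & $(2,2,1)$ & 11223 (0,0), \ 11232 (2,1), \ 11322 (1,2), \ 12123 (2,1), & $q^2(1-q)^2$\\
 & & 12132 (4,2), \ 13122 (2,3), \ 21123 (1,2), \ 21132 (2,3) & \\ \hline
$\DD^{\NW}_{3,1}$ & $(2,2,1)$ & 11223 (0,0), \ 12123 (2,1), \ 12213 (3,2), \ 21123 (1,2), & $q^2(1-q)^2$\\
 & & 21213 (4,3), \ 22113 (2,4), \ 11232 (2,1), \ 11322 (2,2), & \\
 & & 12132 (4,2), \ 12312 (5,3), \ 13122 (1,3), \ 13212 (4,4), & \\
 & & 21132 (2,3), \ 21312 (4,4), \ 23112 (3,5) &
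\end{tabular}
\caption{Failure of the equidistribution on the four obstructions.}\label{tab}
\end{table}

\section{The equidistribution theorem}\label{S:main}

\begin{definition}
A polyomino is \emph{admissible} if each of its overlaps is
\begin{itemize}
\item of type NE and size $(1,1)$, or
\item of type NW and size $(1,k)$ for some $k\geq1$, or
\item of type NW and size $(2,1)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\PP$ be any polyomino. The identity
\begin{equation}\label{eq:main}
\sum_{M\in\F(\PP,\s;A)}q^{\maj(M)}=\sum_{M\in\F(\PP,\s;A)}q^{\nec(M)}
\end{equation}
holds for all $\s$ and $A$ if and only if $\PP$ is admissible. If $\PP$ is not admissible, then it fails for some $\s$ and $A$ with three nonempty columns and at most five nonempty rows.
\end{theorem}

The proof is given after an example and a corollary.

\begin{example}
The polyomino of Example~\ref{ex:four} is not intersection-free. Its only overlap has type NW and size $(2,1)$, so it is admissible. For $\s=(1,1,1,1)$ and $A=\emptyset$, both sides of~\eqref{eq:main} equal $1+3q+5q^2+4q^3+q^4$. Its mirror image is not admissible, and neither is the $5\times5$ square without the same two corners.
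\end{example}

\begin{corollary}
Suppose that no three rows and three columns of $\PP$ induce a $3\times3$ square without two opposite corners. Then $\PP$ is overlap-free, and~\eqref{eq:main} holds for all $\s$ and $A$. This applies to every polyomino in which any two rows are nested or disjoint, and in particular to every intersection-free polyomino.
\end{corollary}

\begin{proof}
Given an overlap, take the rows $a,a'$ and the columns $u,v$ of~\eqref{eq:dents}, together with one common row and one common column of the two rectangles. They induce the excluded shape. The top and bottom rows of that shape are neither nested nor disjoint.
\end{proof}

The corollary also covers the skew shapes of~\cite{JK} that avoid the dented shape.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
If $\PP$ is admissible, then~\eqref{eq:main} follows from Theorem~\ref{thm:bij}, which is proved in the next section independently of what follows.

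Suppose that $\PP$ has an overlap of a forbidden type $T$ and size $(h,k)$, with lower rectangle $X\times Y$ and upper rectangle $X'\times Y'$. Then one of the four shapes of Figure~\ref{fig:four} is $\DD=\DD^T_{h',k'}$ with $h'\le h$ and $k'\le k$. Take $a,a',u,v$ as in~\eqref{eq:dents}, and choose $b\in Y\cap Y'$. The column $b$ lies between $u$ and $v$. Select the columns $u,b,v$. Select the row $a$, any $h'$ rows of $X\cap X'$, and the rows $a',\dots,a'+k'-1$. Identify the selected rows and columns, in order, with those of $\DD$. Let $A$ consist of the unselected rows. Give the selected columns the sums in Table~\ref{tab}, and all other columns the sum 0.

The selected cells that belong to $\PP$ are those of $\DD$ and possibly, when $k'=2$, the extra cell $E=(a'+1,u)$. Consider a rectangle $Q$ of height at least two whose corners are selected cells. If its image lies in $\DD$, then $Q$ lies in one of
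\[
X\times Y,\qquad X'\times Y',\qquad (X\cap X')\times(Y\cup Y'),\qquad (X\cup X')\times(Y\cap Y'),
\]
and so $Q\subseteq\PP$. Otherwise $Q$ contains $(a,v)$ or $(a',u)$, and so $Q\not\subseteq\PP$. By Proposition~\ref{prop:pairs}, $\maj(M)$ and $\nec(M)$ are determined by the 1-cells and by which of these rectangles $Q$ lie in the polyomino. Hence the fillings in $\F(\PP,\s;A)$ with no 1 at $E$ correspond to the fillings of $\DD$ in Table~\ref{tab}, with the same values of both statistics.

If a filling has a 1 at $E$, that cell belongs to no visible pair and to no rectangle $W(C,C')$. Deleting it identifies these fillings with a set $\F(\DD^T_{h',1},\s';\emptyset)$, again preserving both statistics. Since $k'=2$, the shape $\DD^T_{h',1}$ is $\DD^{\NE}_{1,1}$ or $\DD^{\NW}_{2,1}$. Both are admissible, so these fillings contribute equally to the two sides of~\eqref{eq:main}. The difference of the two sides is therefore the nonzero polynomial in the last column of Table~\ref{tab}.
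\end{proof}

\section{The Foata-type bijection for admissible polyominoes}\label{S:foata}

In this section we construct a bijection $\phi$ of $\F(\PP,\s;A)$ with $\nec(\phi(M))=\maj(M)$. Like the bijections of Rubey~\cite{Rubey} and of~\cite{CPYY}, it modifies one maximal rectangle at a time. Unlike them, it never changes the shape. Throughout, $\delta$ is the word statistic $\maj-\inv$. It vanishes on constant words and on words of length at most two. We write $\chi(S)=1$ if the statement $S$ is true, and $\chi(S)=0$ otherwise.

We first recall the operation $\gamma_c$ of Foata~\cite{Foata}. Let $z$ be a word of length $N\ge1$. Call a letter large if it exceeds $c$, and small otherwise. Cut $z$ after every letter of the same kind as $z_N$, and move the last letter of each factor to the front of that factor. The result is $\gamma_c(z)$. This map is invertible, since the factors are recovered by cutting before every letter of the same kind as the new first letter. If $z_N$ is small, one inversion is lost for each large letter. If $z_N$ is large, one is gained for each small letter. In both cases
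\begin{equation}\label{eq:gamma}
\inv(\gamma_c(z))=\inv(z)+N\chi(z_N>c)-\#\{i:z_i>c\}.
\end{equation}

\subsection{The bijection $\theta$ for words}

Let an alphabet be divided into intervals $B_1<\cdots<B_m$, called \emph{blocks}. For a word $w$, let $w|_t$ be the subword of letters in $B_t$. Let $\beta(w)$ be the \emph{block word}, obtained by replacing each letter of $B_t$ by $t$. A word is determined by its block word and the subwords $w|_t$, and
\begin{equation}\label{eq:invsplit}
\inv(w)=\inv(\beta(w))+\sum_t\inv(w|_t).
\end{equation}

The next lemma is a version of the shuffle theorem of Stanley~\cite{Stanley} and Garsia and Gessel~\cite{GG}. See~\cite{Novick} for a bijective proof of that theorem, and~\cite[Lemma 4.6]{CPYY} for the case used on moon polyominoes. We need control of the last letter, so we include a proof by Foata's method.

\begin{lemma}\label{lem:theta}
There is a bijection $\theta$ on words that preserves the last letter and every subword $w|_t$, and satisfies
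\begin{equation}\label{eq:theta}
\inv\big(\beta(\theta(w))\big)=\maj(w)-\sum_t\maj(w|_t).
\end{equation}
Consequently, $\inv(\theta(w))-\inv(w)=\delta(w)-\sum_t\delta(w|_t)$.
\end{lemma}

\begin{proof}
We define a rearrangement $\Theta(w)$ of $\beta(w)$. If $w$ has length at most one, put $\Theta(w)=\beta(w)$. Otherwise write $w=w'a$ with $a\in B_t$. Let $e=1$ if $w|_t$ ends with a descent, and $e=0$ if not. Put
\[
\Theta(w)=\gamma_{t-e}(\Theta(w'))\,t .
\]
Let $\theta(w)$ be the word with block word $\Theta(w)$ and the same subwords as $w$. As $\Theta(w)$ and $\beta(w)$ end in the same letter, so do $\theta(w)$ and $w$. From $\theta(w)$ we can read off $a$, $t$ and $e$, and then recover $\theta(w')$ by inverting $\gamma_{t-e}$. By induction $\theta$ is injective, so it permutes each rearrangement class.

Let $w'$ have length $N$, let $N_t$ of its letters lie in $B_t$, and let its last letter lie in $B_j$. Then $\Theta(w')$ ends in $j$, and~\eqref{eq:gamma} gives
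\[
\inv(\Theta(w))-\inv(\Theta(w'))=N\chi(j>t-e)-eN_t .
\]
The word $w$ ends with a descent exactly when $j>t$, or $j=t$ and $e=1$. This is the condition $j>t-e$. Hence $\maj(w)-\maj(w')=N\chi(j>t-e)$, while $\maj(w|_t)-\maj(w'|_t)=eN_t$. Now~\eqref{eq:theta} follows by induction, and the last claim follows from~\eqref{eq:invsplit}.
\end{proof}

For example, with blocks $\{1,2\}$ and $\{3,4\}$, the prefixes of $4231$ are sent by $\Theta$ to $2$, $21$, $122$, $1221$. Thus $\theta(4231)=2431$. When all blocks are singletons, $\theta$ is Foata's transformation.

\subsection{The bijection $\phi_R$ for a maximal rectangle}\label{S:local}

Let $d\ge0$, and assume that any two overlapping maximal rectangles of $\PP$ have at most $d$ rows in common. Call a maximal rectangle \emph{tall} if its height exceeds $d$. We take $d=2$ for admissible polyominoes in this section, and $d=0$ for overlap-free polyominoes in Section~\ref{S:gf}.

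Let $R=X\times Y$ be tall. Consider the maximal rectangles $X'\times Y'$ that meet $R$ and have $X'\supsetneq X$. They cross $R$, so $Y'\subsetneq Y$. If two of them have a common column, then they share more than $d$ rows and hence cross. Their column sets are therefore pairwise nested or disjoint. The \emph{blocks of $R$} are the inclusion-maximal sets among these column sets, together with the remaining columns of $Y$ as singletons. They partition $Y$ into intervals, and there are at least two of them if $|Y|\ge2$. For a word statistic $f$, put
\[
f_R(M)=f(M[R])-\sum_{B}f(M[X\times B]),
\]
where $B$ runs over the blocks of $R$. This number depends only on the word $M[R]$.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item[(a)] Let $R=X\times Y$ be tall. If a rectangle $X'\times Y'\subseteq\PP$ meets $R$ and $X'\not\subseteq X$, then $Y\cap Y'$ lies in a single block of $R$.
\item[(b)] If $f$ vanishes on constant words and on words of length at most $d$, then
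\[
f(M)=\sum_{R\text{ tall}}f_R(M).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A maximal rectangle containing $(X\cup X')\times(Y\cap Y')$ is among those used to define the blocks.

(b) By~\eqref{eq:mu}, $f_R(M)$ is the sum of $\mu_f(Q)$ over the rectangles $Q\subseteq R$ whose columns do not lie in a single block of $R$. Suppose $\mu_f(Q)\ne0$. Then $Q$ has width at least two and height greater than $d$. So the maximal rectangles containing $Q$ are tall and cross pairwise. Let $R$ be one of them. If $R$ is not the tallest, then the columns of $Q$ lie in a block of $R$ by (a). Conversely, a block of $R$ containing the columns of $Q$ is not a singleton, so it is the column set of a taller maximal rectangle, which contains $Q$. Thus $\mu_f(Q)$ occurs in $f_R(M)$ for exactly one $R$, and~\eqref{eq:sum} completes the proof.
\end{proof}

For a tall rectangle $R$, call a row \emph{occupied} if it has a 1 inside $R$. A \emph{shuffle in $R$} replaces $M[R]$ by another word with the same subword in each block. The new word is written into the same occupied rows, and cells outside $R$ are left alone. A shuffle preserves all row and column sums.

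Let $\phi_R$ be the shuffle that replaces $M[R]$ by $\theta(M[R])$, where $\theta$ is taken with respect to the blocks of $R$. By Lemma~\ref{lem:theta}, $\phi_R$ is a bijection of $\F(\PP,\s;A)$, and \emph{it does not change the top row of $R$}.

For the rest of this section, $\PP$ is admissible and $d=2$. Lemma~\ref{lem:blocks}(b) with $f=\delta$ gives
\begin{equation}\label{eq:delta}
\maj(M)=\nec(M)+\sum_{R\text{ tall}}\delta_R(M).
\end{equation}

\begin{proposition}\label{prop:local}
If $R$ is tall, then $\nec(\phi_R(M))=\nec(M)+\delta_R(M)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:theta}, the number of NE chains inside $R=X\times Y$ increases by $\delta_R(M)$. Chains with both cells outside $R$ are unaffected. Fix a 1-cell $C=(x,y)$ outside $R$, and let $V$ be the set of cells of $R$ at which a 1 would form an NE chain with $C$. It remains to show that $\phi_R$ preserves the number of 1's in $V$.

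If $x\in X$, then membership in $V$ depends only on the row, so $V$ is a union of rows of $R$. Likewise, if $y\in Y$, then $V$ is a union of columns of $R$. In both cases the number of 1's in $V$ is preserved.

Now let $x\notin X$ and $y\notin Y$, and let $C'\in V$. Then $C$ is north-east or south-west of $R$. A maximal rectangle containing $C$ and $C'$ meets $R$ and has a row outside $X$ and a column outside $Y$. It therefore overlaps $R$, with type NE. By admissibility this overlap has size $(1,1)$, so its upper rectangle has height two. Hence $R$ is the lower rectangle, and $C'$ lies in the top row of $R$. That row is not changed by $\phi_R$.
\end{proof}

\subsection{The case of a general admissible polyomino}

We must apply the maps $\phi_R$ in such an order that none of them disturbs the words of the rectangles still to be treated. For tall rectangles $R$ and $R'$, draw an arrow $R\to R'$ in the following cases:
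\begin{enumerate}
\item[(i)] they cross, and $R'$ is the taller one;
\item[(ii)] they overlap with size $(1,k)$, and $R$ is the lower one;
\item[(iii)] they overlap with size $(2,1)$, and $R$ is the upper one.
\end{enumerate}
By admissibility, any two tall rectangles that meet are joined by an arrow, and every overlap between tall rectangles has type NW.

\begin{lemma}\label{lem:arrow}
If $R\to R'$, then $\phi_R$ preserves the word of $R'$.
\end{lemma}

\begin{proof}
Write $R=X\times Y$ and $R'=X'\times Y'$. In case (ii), $R\cap R'$ lies in the top row of $R$, which is unchanged. In cases (i) and (iii), $Y\cap Y'$ lies in a block of $R$ by Lemma~\ref{lem:blocks}(a), so $\phi_R$ preserves the word of $X\times(Y\cap Y')$. This rectangle is $R\cap R'$ in case (i). In case (iii) it is $R\cap R'$ together with part of the unchanged top row of $R$. So in both cases the word of $R\cap R'$ is preserved.

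The rows that meet $R\cap R'$ contain no other cell of $R'$ in case (i), and the claim follows. In case (iii), let $x<x+1$ be the two common rows. If both are occupied in $R$, then $R'$ has no 1 in these rows outside $R$, and again the claim follows. Otherwise $M[R]$ has length at most two. Then $\theta$ fixes it, because $\theta$ preserves the last letter, and $\phi_R(M)=M$.
\end{proof}

\begin{lemma}\label{lem:acyclic}
The arrows form no directed cycle.
\end{lemma}

\begin{proof}
We first show that if $R_1\to R_2$ is of kind (ii) and $R_2\to R_3$ is of kind (iii), then there is an arrow $R_1\to R_3$ of kind (i).

Write $R_i=X_i\times Y_i$ and $X_2=[x,x+2]$. Then $\max X_1=x$ and $\max X_3=x+1$. Each of $R_1$ and $R_3$ is the lower rectangle in an NW overlap with $R_2$, so both contain the cell $(x,y)$, where $y=\min Y_2$. If they cross, then $X_1\subsetneq X_3$, as claimed. Suppose instead that they overlap. Then $R_3$ is the upper rectangle and the type is NW. Hence
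\[
Y_3\cap Y_1=[\min Y_3,\max Y_1],\qquad Y_3\cap Y_2=[y,\max Y_3].
\]
These two intervals contain $y$ and together cover $Y_3$. Each lies in a block of $R_3$ by Lemma~\ref{lem:blocks}(a). So $R_3$ has only one block, which is impossible since $\min Y_3<y$ gives $|Y_3|\geq2$.

Now take a shortest directed cycle. Arrows of kinds (i) and (ii) increase the pair $(\max X,-\min X)$ in lexicographic order, and arrows of kind (iii) decrease it. The cycle therefore contains an arrow of kind (i) or (ii) followed by one of kind (iii). An arrow of kind (iii) starts at a rectangle of height three, whereas one of kind (i) ends at a rectangle of height at least four. So the first of the two arrows has kind (ii). By the previous paragraph the two can be replaced by one, which gives a shorter cycle.
\end{proof}

\begin{theorem}\label{thm:bij}
Let $\PP$ be admissible. Number its maximal rectangles of height at least three as $R_1,\dots,R_r$, so that $R_i\to R_j$ implies $i<j$. Then $\phi=\phi_{R_r}\circ\cdots\circ\phi_{R_1}$ is a bijection of $\F(\PP,\s;A)$, and
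\[
\nec(\phi(M))=\maj(M).
\]
\end{theorem}

\begin{proof}
The numbering exists by Lemma~\ref{lem:acyclic}, and each $\phi_{R_i}$ is a bijection. Put $M_0=M$ and $M_j=\phi_{R_j}(M_{j-1})$. If $i<j$, then $R_i$ and $R_j$ are disjoint or $R_i\to R_j$. By Lemma~\ref{lem:arrow}, $M_{j-1}[R_j]=M[R_j]$. Proposition~\ref{prop:local} now gives $\nec(M_j)=\nec(M_{j-1})+\delta_{R_j}(M)$. Sum over $j$ and apply~\eqref{eq:delta}.
\end{proof}

\begin{example}
The polyomino of Example~\ref{ex:four} has three tall rectangles, in the order $R_1=[2,4]\times[2,4]$, $R_2=[1,3]\times[1,3]$, $R_3=[1,4]\times[2,3]$. The blocks of $R_1$ are $\{2,3\}$ and $\{4\}$. For $M=1243$, the map $\phi_{R_1}$ replaces $243$ by $423$, and the other two maps change nothing. Thus $\phi(M)=1423$, which has $2=\maj(M)$ NE chains.
\end{example}

\section{The generating function for overlap-free polyominoes}\label{S:gf}

Let $\PP$ be overlap-free, and take $d=0$ in Section~\ref{S:local}. Every maximal rectangle $R$ now has blocks, and Lemma~\ref{lem:blocks}(b) gives
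\[
\maj(M)=\sum_R\maj_R(M),\qquad \nec(M)=\sum_R\inv_R(M).
\]
Let $\beta_R(M)$ be the block word of $M[R]$. Then $\inv_R(M)=\inv(\beta_R(M))$ by~\eqref{eq:invsplit}.

A \emph{segment} is a maximal set of consecutive cells in a row of $\PP$. The \emph{profile} of $M$ records which segments contain a 1 and, for each maximal rectangle $R$, the numbers $n_{R,1},\dots,n_{R,m(R)}$ of 1's of $R$ in its $m(R)$ blocks.

\begin{theorem}\label{thm:gf}
Let $\PP$ be overlap-free, and take a separate variable $q_R$ for each maximal rectangle $R$. Then, summing over $M\in\F(\PP,\s;A)$,
\[
\sum_M\prod_Rq_R^{\maj_R(M)}=\sum_M\prod_Rq_R^{\inv_R(M)}=\sum_{\tau}\prod_R\qb{n_{R,1}+\cdots+n_{R,m(R)}}{n_{R,1},\dots,n_{R,m(R)}}_{q_R},
\]
where $\tau$ runs over the profiles of the fillings in $\F(\PP,\s;A)$.
\end{theorem}

\begin{proof}
Consider a shuffle in $R$, and another maximal rectangle $R'$ that meets $R$. If $R'$ is taller, its columns lie in one block of $R$, so $M[R']$ is unchanged. If $R'$ is shorter, the columns of $R$ lie in one block of $R'$, so $\beta_{R'}(M)$ is unchanged. Thus a shuffle in $R$ preserves the profile and all block words other than $\beta_R(M)$, and it can rearrange $\beta_R(M)$ arbitrarily.

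Apply the maps $\phi_R$ in order of increasing height. When $R$ is reached, its word is still $M[R]$. By~\eqref{eq:theta}, $\phi_R$ gives it a block word with $\maj_R(M)$ inversions, and later maps preserve that block word. This proves the first equality.

Among the fillings of a given profile, every family of block words with the prescribed multiplicities occurs, by the first paragraph. The second equality will follow from~\eqref{eq:mac} once we show that each family occurs only once.

Suppose that $M\ne M'$ have the same profile and the same block words. Call $R=X\times Y$ \emph{bad} if, for some $x\in X$ and some block $B$ of $R$, exactly one of $M,M'$ has a 1 in $\{x\}\times B$. The tallest maximal rectangle containing a cell where $M$ and $M'$ differ is bad, because the column of that cell is a singleton block. Take a bad $R$ of least height. Since $\beta_R(M)=\beta_R(M')$, the occupied rows of $R$ differ. So exactly one of $M,M'$ has a 1 in $\{x\}\times Y$, for some $x\in X$. The profiles agree, so $\{x\}\times Y$ is not a segment. It therefore lies in a wider, and hence shorter, maximal rectangle.

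Let $R'$ be the tallest maximal rectangle that contains $\{x\}\times Y$ and is shorter than $R$. Then $Y$ lies in a block $B$ of $R'$. If $B\ne Y$, then $B$ is the column set of a maximal rectangle that contains $\{x\}\times Y$, is taller than $R'$, and is wider and hence shorter than $R$. This contradicts the choice of $R'$. So $B=Y$ and $R'$ is bad, which contradicts the choice of $R$.
\end{proof}

For a moon polyomino there is at most one profile. In the notation of Section~\ref{S:moon}, the blocks of $R_i$ are $Y_{i+1}$ (if $i<r$) and the other single columns of $Y_i$. Such a column $y$ has all its $s_y$ 1's in $R_i$. The total number of 1's in $R_i$ is the number of nonempty rows in $X_i$ minus $\sum_{y\notin Y_i}s_y$. Setting every $q_R=q$, we recover the product formulas of~\cite[Theorem 4.1]{CPYY} and~\cite{Kas}, with the factors from columns of equal length grouped together.

\begin{example}
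Remove the central cell from a square of side $2t+1$. Leave the central row and column empty, and require one 1 in every other row and column. The maximal rectangles are two horizontal and two vertical bands. A profile is determined by the number $j$ of 1's in one $t\times t$ corner. Each horizontal band contributes $\qb tj_q$ and each vertical band contributes $[t]_q!$. Hence both $\maj$ and $\nec$ have the generating function $([t]_q!)^2\sum_{j=0}^t\qb tj_q^2$.
\end{example}

\section{Other statistics on words}\label{S:other}

Many word statistics satisfy~\eqref{eq:mac}, and Definition~\ref{def:ext} extends each of them to all polyominoes. We show that none of them, other than $\inv$, removes the restriction on the shape.

\begin{theorem}\label{thm:rigid}
Let $f$ be a word statistic. If $f$ and $\nec$ are equidistributed on $\F(\PP,\s;A)$ for every convex polyomino $\PP$ and all $\s$ and $A$, then $f=\inv$.
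\end{theorem}

\begin{proof}
Suppose that $\eta=f-\inv$ is not zero. Let $W$ be the rearrangement class of a shortest word on which $\eta$ does not vanish. Let $n$ be the length of that word, and let $u$ and $v$ be its least and greatest letters. The hypothesis for $R=[1,n]\times[u,v]$ shows that $f$ and $\inv$ are equidistributed on $W$. In particular $|W|\ge2$, so $n\ge2$ and $u<v$.

If $n=2$, then $f(uv)=1$. Take $\PP=R\cup([2,3]\times[u-1,u])$, with one 1 in each row and in each of the columns $u-1,u,v$. The three fillings $(v,u,u-1)$, $(v,u-1,u)$ and $(u,v,u-1)$ have $2$, $0$ and $0$ NE chains. In the third, $R$ is the only rectangle with two 1's, so $f$ takes the value 1. This contradicts the hypothesis.

Let $n\ge3$. For $3\le j\le n$ and $u\le b<v$, and for $1\le i\le n-2$ and $u<c\le v$, put
\begin{align*}
Q&=[j,n+1]\times[u-1,b], & \rho(w)&=\#\{p\ge j:w_p\le b\},\\
Q'&=[0,i]\times[c,v+1], & \rho'(w)&=\#\{p\le i:w_p\ge c\}.
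\end{align*}
Let $\PP$ be one of the convex polyominoes $R$, $R\cup Q$, $R\cup Q'$, $R\cup Q\cup Q'$. Take no empty rows. Give the columns in $[u,v]$ the sums prescribed by $W$, and give each additional column the sum 1.

Every rectangle in $\PP$ that is not contained in $R$ has fewer than $n$ 1-cells. Indeed, if it meets column $u-1$ or $v+1$, then it has at most $n-1$ rows. Otherwise it meets row $n+1$ or row $0$, and so it uses only columns of $[u,v]$ and misses column $v$ or column $u$. By the minimality of $n$ and by~\eqref{eq:sum},
\[
f(M)-\nec(M)=\eta(M[R]),
\]
and this is zero unless $R$ contains $n$ 1-cells. In that case $M[R]$ is a word $w\in W$, and the remaining 1's are forced to lie at $(n+1,u-1)$ if $Q$ is present and at $(0,v+1)$ if $Q'$ is present. These two cells are not visible from each other, and they belong to $\rho(w)$ and $\rho'(w)$ NE chains respectively. Applying the hypothesis to the four polyominoes gives
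\[
\sum_{w\in W}\big(q^{f(w)}-q^{\inv(w)}\big)\,q^{\alpha\rho(w)+\alpha'\rho'(w)}=0\qquad(\alpha,\alpha'\in\{0,1\}).
\]
By taking linear combinations, we may replace the last factor by $(q^{\rho(w)}-1)^{\alpha}(q^{\rho'(w)}-1)^{\alpha'}$. Divide by $(q-1)^{1+\alpha+\alpha'}$ and let $q\to1$. It follows that $\eta$ is orthogonal to $1$, $\rho$, $\rho'$ and $\rho\rho'$ for the standard inner product of functions on $W$.

As $j$ and $b$ vary, the span of $1$ and the functions $\rho$ contains every function of a single letter $w_p$ with $p\ge3$. Similarly, the span of $1$ and the functions $\rho'$ contains every function of a single letter $w_p$ with $p\le n-2$. Hence $\eta$ is orthogonal to $\chi(w_p>w_{p'})$ for all pairs $p<p'$ except possibly $(1,2)$ and $(n-1,n)$. On $W$, the sum $\sum_{p'>1}\chi(w_1>w_{p'})$ is a function of $w_1$ alone, and $\sum_{p<n}\chi(w_p>w_n)$ is a function of $w_n$ alone. So the orthogonality holds for these two pairs as well, and $\eta$ is orthogonal to $\inv$.

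Finally, $f=\inv+\eta$ and $\inv$ have the same second moment on $W$. Therefore
\[
\sum_{w\in W}\eta(w)^2=-2\sum_{w\in W}\eta(w)\,\inv(w)=0,
\]
contrary to the choice of $W$.
\end{proof}

\end{document}
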